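\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tk}{\tau_k^-}

\begin{document}

\title{The least number of divisors in a run of consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the mean of
$\min(\tau(n+1),\ldots,\tau(n+k))$ over $n\le x$, for every $k$ and
with absolute constants. It is the order of the expectation of
$2^{\min(Z_1,\ldots,Z_k)}$, where the $Z_i$ are independent Poisson
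variables of mean $\log\log x$. For fixed $k$ this is
$(\log x)^{k(2^{1/k}-1)}(\log\log x)^{-(k-1)/2}$, which closes the gap
left by Erd\H{o}s and Hall in 1980.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z_1,\ldots,Z_k$ be independent Poisson random variables of mean
$\la$. Fix $b>1$ and put
\begin{align*}
F_k(\la)=\E\, b^{\min(Z_1,\ldots,Z_k)}.
\end{align*}
If $k$ is fixed and $\la$ is large, this expectation comes from the
rare occasions on which the $Z_i$ are all large and nearly equal.
Indeed, let $\beta=b^{1/k}$ and let $Z_1',\ldots,Z_k'$ be independent
Poisson variables of mean $\beta\la$. Then
\begin{align*}
F_k(\la)=e^{k(\beta-1)\la}\,\E\,\beta^{-\sum_i(Z_i'-\min_j Z_j')}.
\end{align*}
The vector $(Z_i'-\min_j Z_j')_i$ takes any given value with
probability $O(\la^{-(k-1)/2})$, and it vanishes with probability
$\gg\la^{-(k-1)/2}$. Hence for $\la\ge1$,
\begin{align}
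\label{fixedk} F_k(\la)\asymp_{b,k} e^{k(b^{1/k}-1)\la}\la^{-(k-1)/2}.
\end{align}

Our subject is the arithmetic counterpart of this calculation. Let
$\tau(n)$ be the number of divisors of $n$ and $\om(n)$ the number of
its distinct prime factors. For $n\le x$, the function $\om(n)$
resembles a Poisson variable of mean
\begin{align*}
L=\log\log x,
\end{align*}
and $\tau(n)$ is usually comparable to $2^{\om(n)}$. Erd\H{o}s and Hall
\cite{EH} studied the largest and the smallest of $k$ consecutive
values of $\tau$. For fixed $k$ they showed that the largest has mean
$\sim k\log x$. The smallest,
\begin{align*}
\tk(n)=\min_{1\le i\le k}\tau(n+i),
\end{align*}
is harder to average, because it is large only if all $k$ integers have
many divisors at once. They found the power of $\log x$ in its mean but
not the order of magnitude.

\begin{theorem}[Erd\H{o}s and Hall]\label{eh}
Let $k$ be fixed and $\alpha_k=k(2^{1/k}-1)$. For large $x$,
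\begin{align*}
\frac{x(\log x)^{\alpha_k}}{L^{11k^2}}\ll_k\sum_{n\le x}\tk(n)\ll_k x(\log x)^{\alpha_k}.
\end{align*}
\end{theorem}

\noindent Hall and Tenenbaum \cite{HT} went on to study such local
extrema when $k$ grows, in particular like a power of the logarithm.
Much has since been learned about the joint distribution of a fixed
number of shifts. Erd\H{o}s, Pomerance and S\'ark\"ozy \cite{EPS} showed
that $\tau(n)=\tau(n+1)$ for only $O(x/\sqrt L)$ integers $n\le x$, and
Tao and Ter\"av\"ainen \cite{TT} obtained an asymptotic formula for this
count at almost all scales. Goudout \cite{Go} and Tenenbaum \cite{Te}
proved joint Hardy--Ramanujan inequalities for
$\om(n+1),\ldots,\om(n+k)$. These last results are the closest to ours.
For fixed $k$ they lead to an upper bound of the shape (\ref{fixedk})
for the mean of $\min_i 2^{\om(n+i)}$, with a constant depending on $k$.

We prove that the independent model gives the true order of magnitude,
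with no restriction on $k$.

\begin{theorem}\label{main}
Let $s>0$ and $b=2^s$. For all $x\ge3$ and all integers $k\ge1$,
\begin{align*}
\sum_{n\le x}\tk(n)^s\asymp x\,F_k(\log\log x),
\end{align*}
where the implied constants depend only on $s$.
\end{theorem}

\noindent The right side changes its shape as $k$ grows. We record four
cases with $s=1$. The first gives the order of magnitude that was
missing from Theorem \ref{eh}.

\begin{corollary}\label{cor}
Let $x$ be large and write $M=\frac1x\sum_{n\le x}\tk(n)$.
\begin{enumerate}
\item[(a)] If $k$ is fixed, then $M\asymp_k(\log x)^{\alpha_k}L^{-(k-1)/2}$.
\item[(b)] If $k=\lfloor\kappa\sqrt L\rfloor$ with $\kappa>0$ fixed, then
$M\asymp_\kappa(\log x)^{\log2}L^{1/4}e^{c(\kappa)\sqrt L}$. Here
$c(\kappa)=\max_t\{t\log2+\kappa\log(1-\Phi(t))\}$ and $\Phi$ is the
standard normal distribution function.
\item[(c)] If $k=\lfloor(\log x)^{1-\rho+\rho\log\rho}\rfloor$ with
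$0<\rho<1$ fixed, then
\begin{align*}
M\asymp_\rho(\log x)^{\rho\log2}L^{\log2/(2\log(1/\rho))}.
\end{align*}
\item[(d)] If $k\ge(\log x)/L^2$, then $M\asymp1$.
\end{enumerate}
\end{corollary}

\noindent We do not obtain asymptotic formulae. The main difficulty is
the uniformity in $k$. A sieve of dimension $k$ controls the primes only
up to about $x^{1/k}$. Each $n+i$ typically has about $\log k$ larger
prime factors, and we can afford to misjudge the minimum by only $O(1)$
of them. We therefore read the factorizations in increasing order of the
primes, and use what has been read to decide which shifts to go on
reading. In this way the dimension of the sieve falls as the primes
grow.

From now on implied constants may depend on $s$, but never on $k$ or $x$.

\section{Comparison with independent Poisson variables}

Here we reduce Theorem \ref{main} to three estimates which compare the
integers with a random model. Write $\pi_\la(m)=e^{-\la}\la^m/m!$, with
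$\pi_\la(m)=0$ for $m<0$. By following an index at which the minimum is
attained, we see that
\begin{align}
\label{mono} F_k(\la)\le F_k(\la+t)\le e^{(b-1)t}F_k(\la)\qquad(t\ge0).
\end{align}
If the $Z_i$ have mean $L$, then $\PP(\min Z_i>m)\le e^{-k\pi_L(m)}$ and
$\E\,b^{2Z_1}=e^{(b^2-1)L}$. So by Cauchy--Schwarz,
\begin{align}
\label{tail} \E\big[b^{\min Z_i};\ \min Z_i>m\big]\ll1\qquad\text{if }k\pi_L(m)\ge L^{3/2}.
\end{align}

We may suppose that $x$ is a large integer. For
$k=\lfloor(\log x)/L^2\rfloor$, (\ref{tail}) with $m=4$ gives
$F_k(L)\ll1$. Both $\tk(n)$ and $F_k(L)$ are at least $1$ and
non-increasing in $k$. It is therefore enough to treat
\begin{align*}
k\le(\log x)/L^2,
\end{align*}
and we assume this in what follows. We write $\PP_x$ and $\E_x$ for
probability and expectation when $n$ is uniform on $\{1,\ldots,x\}$.

Let $g$ be the additive function with
$g(p^a)=\lceil\log(a+1)/\log2\rceil$. Then $g(p)=1$,
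$2^{g(p^a)}\le2a$ for $a\ge1$, and $2^{\om}\le\tau\le2^g$. For
$f\in\{\om,g\}$ put $f_w(n)=\sum_{p\le w}f(p^{v_p(n)})$, where $v_p$ is
the $p$-adic valuation. This also makes sense for a Haar random element
$\nn$ of $\prod_p\Z_p$, which is the model of Kubilius \cite{Ku}. We cut
the primes at
\begin{align*}
y=(\log x)^{b^2+6}\qquad\text{and}\qquad z=x^{1/u},\quad 10^5\le u\le L,
\end{align*}
where $u$ will be chosen later. A lower cut at a power of $\log x$ makes
the interaction between different shifts negligible, as in Khan's
treatment \cite{Kh} of a fixed number of shifts. We also fix
$\eta=10^{-5}$.

Let $X_{i,p}$ be independent Poisson variables of mean $1/p$,
independent of the components of $\nn$ at primes up to $y$. Set
\begin{align*}
S_i=f_y(\nn+i),\qquad Y_i=\sum_{y<p\le z}X_{i,p},\qquad V_f=\min_{i\le k}(S_i+Y_i).
\end{align*}
The $Y_i$ are Poisson variables of mean $\la=\sum_{y<p\le z}1/p\sim L$.
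The following theorem is proved in Section \ref{pf}.

\begin{theorem}\label{compare}
\begin{enumerate}
\item[(i)] There is $u=u(s)$ such that $\E_x\tk(n)^s\gg\E\,b^{V_\om}$.
\item[(ii)] Given $0<\ep<1$, there is $u=u(s,\ep)$ such that
$\E_x\tk(n)^s\ll_\ep\E\,b^{V_g}$ whenever $k\le(\log x)^{1-\ep}$.
\item[(iii)] Let $\de=b^{-3}/10$ and $k\ge\sqrt{\log x}$. If $t$ and $m$
are integers with $10^5\le t\le m\le\de L$ and $k\pi_L(m)\ge b^{3t}$,
then
\begin{align*}
\PP_x\big(\tk(n)>2^{m+t+1}\big)\ll b^{-3t}.
\end{align*}
\end{enumerate}
\end{theorem}

To use it we must evaluate $\E\,b^{V_f}$, which takes two lemmas. Call
$n$, or $\nn$, \emph{regular} if
\begin{align*}
\prod_{p\le y}p^{\max_iv_p(n+i)}\le x^\eta
\end{align*}
and no $n+i$ with $i\le k$ is divisible by the square of a prime $p>y$.

\begin{lemma}\label{couple}
Both $\PP_x(n\text{ is not regular})$ and $\PP(\nn\text{ is not regular})$
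are $O(k/y)$. The $X_{i,p}$ can be coupled with $\nn$ so that, outside
an event $\mathcal E$ of probability $O(k^2/y)$, the element $\nn$ is
regular and $X_{i,p}=v_p(\nn+i)$ for all $i\le k$ and $y<p\le z$.
\end{lemma}

\proof
The condition on squares fails with probability
$\ll k\sum_{p>y}p^{-2}\ll k/y$. If the product exceeds $x^\eta$, it has
a divisor $D\in(x^\eta,x^\eta y]$, and then $n$ lies in one of at most
$k^{\om(D)}$ classes modulo $D$. Put $\sigma=1/\log y$. In either
setting the probability of this is at most
\begin{align*}
2x^{-\eta\sigma}\prod_{p\le y}\Big(1+k\sum_{a\ge1}p^{-a(1-\sigma)}\Big)
\ll\exp\Big(-\frac{\eta\log x}{\log y}+O(k\log L)\Big)\ll\frac1y.
\end{align*}
For $p>y$, compare the probabilities that the vectors
$(v_p(\nn+i))_i$ and $(X_{i,p})_i$ are zero or a given unit vector. This
shows that their total variation distance is $O(k^2/p^2)$. We couple
them optimally, independently for each $p$.
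\endproof

\noindent The variables $\tau(n+1)^s$, $\max_ib^{g_z(\nn+i)}$ and
$\max_ib^{S_i+Y_i}$ all have mean square $O(k(\log x)^{b^2-1})$. By
Cauchy--Schwarz, an event of probability $O(k^2/y)$ contributes $o(1)$
to their means. We will say that such an event is \emph{negligible}.

The primes up to $k$ divide $\nn+1,\ldots,\nn+k$ in a rigid way. The
next lemma shows that this affects the mean only by a bounded factor.

\begin{lemma}\label{model}
Let $f\in\{\om,g\}$ and $\Lambda=\sum_{p\le z}1/p$. Then
$\E\,b^{\min_if_z(\nn+i)}\asymp F_k(\Lambda)$.
\end{lemma}

\proof
We use Lindeberg's method and replace one prime at a time. In this proof
the $X_{i,q}$ are taken independent of $\nn$. For a prime $p\le z$ let
\begin{align*}
U_i=f_{p-1}(\nn+i)+\sum_{p<q\le z}X_{i,q},
\end{align*}
where $q$ runs over primes, and put
\begin{align*}
H=\E\,b^{\min U_i},\quad H'=\E\,b^{\min(U_i+X_{i,p})},\quad
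H''=\E\,b^{\min(U_i+f(p^{v_p(\nn+i)}))}.
\end{align*}
The product of $H''/H'$ over $p\le z$ telescopes to the ratio of the two
sides of the lemma.

Let $\mathcal M$ be the set of indices at which $\min U_i$ is attained.
Weight the probability measure by $b^{\min U_i}/H$. Under this measure
let $\theta_1$ be the probability that $|\mathcal M|=1$, and $\theta_2$
the probability that $|\mathcal M|\ge2$ and $\mathcal M$ lies in one
class modulo $p$. When non-negative integers are added to the $U_i$, the
minimum rises exactly when every index in $\mathcal M$ receives a
positive increment. It rises by at most the increment of any one member
of $\mathcal M$, so rises of $2$ or more contribute $O(H/p^2)$. Hence
\begin{align*}
\frac{H'}H=1+\frac{(b-1)\theta_1}p+O\Big(\frac1{p^2}\Big),\qquad
\frac{H''}H=1+\frac{(b-1)(\theta_1+\theta_2)}p+O\Big(\frac1{p^2}\Big).
\end{align*}
Both ratios are at least $1$, so
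$|\log(H''/H')|\ll\theta_2/p+1/p^2$. It remains to show that
$\sum_p\theta_2/p\ll1$.

By the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, there are
absolute constants $0<c_1,c_2<1$ such that, for $p\le k^{c_1}$, any $k$
consecutive integers include at least $c_2k/\log p$ with no prime factor
below $p$. We have $\theta_2=0$ for $p\ge k$, and the primes in
$(k^{c_1},k)$ contribute $O(1)$. So we may suppose that $p$ is large and
$p\le k^{c_1}$.

Condition on the numbers $s_i=f_{p-1}(\nn+i)$. Take a vector $U$ counted
by $\theta_2$, and let $j$ be the least member of $\mathcal M$. There are
at least $c_2k/\log p-2k/p$ indices $l$ with $s_l=0$ and
$l\not\equiv j\pmod p$. For each of them $U_l>U_j$. The $U_i-s_i$ are
independent Poisson variables with a common mean, so interchanging $U_j$
and $U_l$ multiplies the probability of the vector by
\begin{align*}
\binom{U_l}{s_j}\Big/\binom{U_j}{s_j}\ge1.
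\end{align*}
The interchange preserves the minimum and replaces $\mathcal M$ by
$(\mathcal M\setminus\{j\})\cup\{l\}$. Given the new vector, there are
at most two possibilities for $l$, since the other minimizing indices
lie in a single class different from that of $l$. There are then at most
$2k/p$ possibilities for $j$. Therefore
\begin{align*}
\Big(\frac{c_2k}{\log p}-\frac{2k}p\Big)\theta_2\le\frac{4k}p,
\end{align*}
and $\theta_2\ll(\log p)/p$, which suffices.
\endproof

By these two lemmas and (\ref{mono}), we have
$\E\,b^{V_f}\asymp_uF_k(L)$ for fixed $u$. Thus Theorem
\ref{compare}(i) gives the lower bound in Theorem \ref{main}, and (ii)
gives the upper bound for $k\le(\log x)^{1-\ep}$.

For the remaining $k$, take $\de$ as in (iii) and put
\begin{align*}
\ep=\de/4,\qquad k_0=\lfloor(\log x)^{1-\ep}\rfloor,\qquad T=\lfloor\de L/2\rfloor.
\end{align*}
Suppose that $k>k_0$. As $\pi_L(T)\ge e^{-L}2^T$, we have
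$k_0\pi_L(T)\ge L^{3/2}$. We apply the case already proved and
(\ref{tail}), with $k_0$ and $2s$ in place of $k$ and $s$, to get
\begin{align}
\label{second} \E_x\tk(n)^{2s}\ll b^{2T}.
\end{align}
Let $m_0\le T$ be the least integer with $k\pi_L(m_0)\ge1$. For
$m\le\de L$ we have $\pi_L(m-1)\le\de\pi_L(m)$. It follows that
$k\sum_{m\le m_0-2}\pi_L(m)\le1/2$, whence $F_k(L)\ge b^{m_0-1}/2$. It
also follows that (iii) applies with $m=m_0+t$ for $10^5\le t\le T$,
giving
\begin{align*}
\PP_x\big(\tk(n)>2^{m_0+2t+1}\big)\ll b^{-3t}.
\end{align*}
We sum over $t$, and treat $\tk(n)>2^{m_0+2T+1}$ by Cauchy--Schwarz and
(\ref{second}). The result is
\begin{align*}
\E_x\tk(n)^s\ll b^{m_0}\sum_{t\ge0}b^{-t}+b^{T-3T/2}\ll F_k(L).
\end{align*}
This deduces Theorem \ref{main} from Theorem \ref{compare}.

\begin{proof}[Proof of Corollary \ref{cor}]
Here $b=2$. Part (a) follows from (\ref{fixedk}), and the bound needed
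for (d) was noted above.

For (b), write $2F_k(L)=\sum_{m\in\Z}2^m\PP(Z_1\ge m)^k$ and
$m=L+t\sqrt L$. By the Berry--Esseen theorem, for bounded $t$ the
summand is $\asymp2^Le^{h(t)\sqrt L}$, where
$h(t)=t\log2+\kappa\log(1-\Phi(t))$. We have $h''<0$, and $h$ has a
maximum at some $t_0$. The terms with $|t-t_0|\le1$ therefore sum to
$\asymp2^LL^{1/4}e^{h(t_0)\sqrt L}$. The summand is log-concave in $m$,
so the other terms decay geometrically and may be ignored.

For (c), put $m_1=\rho L+\log L/(2\log(1/\rho))$. Stirling's formula
gives $k\pi_L(m)\asymp\rho^{m_1-m}$ for $m=m_1+O(\log L)$, and $\pi_L(m)$
continues to decay geometrically below this range. So
$\min Z_i\ge m_1-O(1)$ with probability at least $1/2$. In the other
direction we use $\PP(\min Z_i>m)\le e^{-k\pi_L(m)}$ until (\ref{tail})
applies. Thus $F_k(L)\asymp2^{m_1}$.
\end{proof}

\section{Proof of Theorem \ref{compare}}\label{pf}

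A \emph{pattern} $\Pi$ consists of a set $K_p\subseteq\{1,\ldots,k\}$
for each prime $p\le z$, together with integers $e_{i,p}\ge0$ for
$i\in K_p$. It \emph{occurs} at $n$ if $v_p(n+i)=e_{i,p}$ for all these
$p$ and $i$, and we also write $\Pi$ for this event. Let $e_p$ be the
largest of the $e_{i,p}$, or $0$ if $K_p$ is empty. The \emph{cost} of
$\Pi$ is
\begin{align*}
\sum_{p\le z}\Big(e_p+\frac{|K_p|}p\Big)\log p,
\end{align*}
and $\Pi$ is \emph{cheap} if its cost is at most $10\eta\log x$. The
model predicts the frequency of a cheap pattern correctly, even if some
of the $K_p$ are large. We show this with the Brun--Hooley sieve, in the
form given by Ford and Halberstam \cite{FH}.

\begin{lemma}\label{sieve}
Let $\Pi$ be cheap, and let $d\le x^{1/8}$ be coprime to every $p$ with
$K_p\ne\emptyset$. Suppose that $R\ge8$ and
\begin{align*}
R\Big(\log z+\sum_{p\le z}\frac{|K_p|\log p}p\Big)\le\frac{\log x}{100}.
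\end{align*}
Then for every $a$,
\begin{align*}
\PP_x\big(\Pi,\ n\equiv a\ (\mathrm{mod}\ d)\big)=(1+\theta)\frac{\PP(\Pi)}d,
\qquad|\theta|\le4(e/R)^R+x^{-1/3}.
\end{align*}
The choice $R=8$ is always allowed, and gives $|\theta|\le1/2$.
\end{lemma}

\proof
Let $D$ be the product of $p^{e_p+1}$ over the primes with $e_p\ge1$ or
$|K_p|>p/2$. Then $\log D$ is at most twice the cost. The conditions at
these primes depend only on $n$ modulo $D$, so it suffices to treat a
single class modulo $Dd$. At every other prime $p\le z$, the pattern
forbids $\nu(p)\le|K_p|\le p/2$ classes. Put $\nu(p)=0$ for $p\mid D$.

For $j\ge1$ let $\mathcal P_j$ be the set of primes in
$(z^{2^{-j}},z^{2^{1-j}}]$, and let
$\sigma_j=\sum_{p\in\mathcal P_j}\nu(p)/p$. Let $r_j$ be the least even
integer with $r_j\ge R(\sigma_j+j)$. If $n$ lies in a forbidden class
for exactly $h_j$ primes of $\mathcal P_j$, put
\begin{align*}
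I_j=1_{h_j=0},\qquad I_j^+=\sum_{r\le r_j}(-1)^r\binom{h_j}r,\qquad E_j=\binom{h_j}{r_j+1}.
\end{align*}
Bonferroni's inequalities give $I_j\le I_j^+\le I_j+E_j$, and so
\begin{align}
\label{bh} \prod_jI_j^+-\sum_jE_j\prod_{l\ne j}I_l^+\le\prod_jI_j\le\prod_jI_j^+.
\end{align}
In the model the $h_j$ are independent of each other and of the class
modulo $Dd$. Also $\E I_j\ge e^{-2\sigma_j}$, so that
\begin{align*}
\frac{\E E_j}{\E I_j}\le e^{2\sigma_j}\frac{\sigma_j^{r_j+1}}{(r_j+1)!}
\le e^{2\sigma_j}\Big(\frac eR\Big)^{R(\sigma_j+j)}\le\Big(\frac eR\Big)^{Rj}.
\end{align*}
Hence the model means of both outer members of (\ref{bh}) equal
$\prod_j\E I_j$ up to a relative error of at most $4(e/R)^R$.

Expand either of them as a signed sum of indicators of residue classes.
Each class appears at most once, and the logarithm of its modulus is at
most
\begin{align*}
\sum_j(r_j+1)2^{1-j}\log z\le2R\sum_p\frac{\nu(p)\log p}p+(4R+6)\log z\le\frac{\log x}{20}.
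\end{align*}
So there are at most $x^{1/10}$ terms. After we intersect with the class
modulo $Dd$, passing from $\PP$ to $\PP_x$ changes each term by at most
$1/x$. The main term $(Dd)^{-1}\prod_j\E I_j$ exceeds $x^{-1/2}$, and
the lemma follows.
\endproof

\noindent A \emph{reading rule} goes through the primes $p\le z$ in
increasing order. At each one it chooses $K_p$ as a function of what it
has already recorded, and then records $v_p(n+i)$ for $i\in K_p$. Its
\emph{record} is a pattern. By induction on $p$, a possible record
occurs at $n$ if and only if it is the record of $n$. So for any family
$\mathcal F$ of cheap records, Lemma \ref{sieve} gives
\begin{align}
\label{transfer} \tfrac12\PP(\text{record}\in\mathcal F)\le\PP_x(\text{record}\in\mathcal F)
\le2\PP(\text{record}\in\mathcal F).
\end{align}
We will use two rules. Both take $K_p=\{1,\ldots,k\}$ for $p\le y$. For
regular $n$ these primes cost at most
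$\eta\log x+O(k\log y)\le2\eta\log x$.

The next three lemmas concern the model alone. Divide $(0,\la]$ into
consecutive intervals of lengths $1/p$, for $y<p\le z$ in increasing
order. We regard $X_{i,p}$ as the number of points in the interval of
$p$ for the $i$-th of $k$ independent Poisson processes of rate $1$ on
$(0,\infty)$. Let $p_{i,1}\le p_{i,2}\le\cdots$ be the primes
corresponding to the $Y_i$ points of the $i$-th process in $(0,\la]$.

For the lower bound we stop reading a shift as soon as it is known to
have $m$ prime factors. For the values of $m$ that matter, this keeps
the total cost small.

\begin{lemma}\label{stop}
Take $f=\om$ and $V=V_\om$. On the event $V\ge m$ put
\begin{align*}
C_m=\sum_{i\le k}\ \sum_{1\le j\le m-S_i}\log p_{i,j}.
\end{align*}
There is $C=C(s)\ge1$, independent of $u$, such that
\begin{align*}
\sum_{m\in\Z}b^m\,\PP(V\ge m,\ C_m\le C\log z)\gg\E\,b^V.
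\end{align*}
\end{lemma}

\proof
Condition on the $S_i$. Put $m_i=m-S_i$, $Q(r)=\PP(Y_1\ge r)$ and
\begin{align*}
H_m=\PP(V\ge m)=\prod_iQ(m_i),\qquad\Sigma=\sum_{m\in\Z}b^mH_m=\frac b{b-1}\E\,b^V.
\end{align*}
Call $m$ good if $H_{m-1}\le2b^2H_{m+1}$. The sum of $b^mH_{m+1}$ over
all $m$ is $\Sigma/b$, and the $m$ which are not good contribute at most
$\Sigma/(2b)$. Therefore
\begin{align}
\label{good} \sum_{m\text{ good}}b^mH_m\ge\frac\Sigma{2b}.
\end{align}
For good $m$ we have
\begin{align}
\label{hazard} \sum_i\frac{\pi_\la(m_i-1)+\pi_\la(m_i)}{Q(m_i)}
\le\prod_i\frac{Q(m_i-1)}{Q(m_i+1)}\le2b^2.
\end{align}

Let $t_1<t_2<\cdots$ be the points of one process. By Mertens' theorem,
a point $t\le\la$ corresponds to a prime $p$ with
$\log p\ll e^{t-\la}\log z$. Given $t_r=t$, the earlier points are
distributed as $r-1$ independent uniform points of $(0,t)$. So for
$r\ge1$,
\begin{align*}
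\E\Big[\sum_{j\le r}e^{t_j-\la};\ t_r\le\la\Big]
\le e^{-\la}\int_0^\la\frac{t^{r-1}}{(r-1)!}\Big(1+\frac{r-1}t\Big)dt
\le\pi_\la(r)+\pi_\la(r-1).
\end{align*}
The processes remain independent given $V\ge m$. Thus (\ref{hazard})
gives $\E[C_m\mid V\ge m]\ll\log z$ for good $m$. By Markov's
inequality, $\PP(V\ge m,\ C_m\le C\log z)\ge H_m/2$ for a suitable $C$.
Now use (\ref{good}) and average over the $S_i$.
\endproof

For the upper bound we keep reading only the shifts which have the
fewest prime factors so far. This is the familiar device of a beam
search. Let $A$ be a large even integer and put
\begin{align*}
\Delta=\log A,\qquad N_j=(A/2)^j,\qquad z_j=\max(y,z^{A^{-j}}).
\end{align*}
Let $J$ be least with $z_J=y$. For $1\le j\le J$, call the set of primes
in $(z_j,z_{j-1}]$ the $j$-th \emph{block}. If $k\le(\log x)^{1-\ep}$
and $\Delta\ge2/\ep$, then $k\le N_J$.

Suppose that each index $i$ has \emph{scores}
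$a_i(J)\le\cdots\le a_i(0)$. Let $B_J=\{1,\ldots,k\}$. For $j<J$ let
$B_j$ consist of the $\min(k,N_j)$ members of $B_{j+1}$ with the lowest
$a_i(j)$, ties being broken by the index. Then $B_0$ has a single
member, and we let $W$ be its final score $a_i(0)$.

\begin{lemma}\label{beam}
Let $k\le(\log x)^{1-\ep}$, let $A$ be sufficiently large in terms of
$s$ and $\ep$, and take $f=g$ and $V=V_g$. With the scores
$a_i(j)=S_i+\sum_{y<p\le z_j}X_{i,p}$, we have
$\E\,b^W\ll_A\E\,b^V$.
\end{lemma}

\proof
Condition on the $S_i$. Let $w$ be the least index with $a_w(0)=V$. For
$1\le j<J$ let $D_j$ be the event that $w\in B_{j+1}\setminus B_j$. If
no $D_j$ occurs then $W=V$. We will prove that
\begin{align}
\label{rare} \E[b^V;D_j]&\ll(2b)^{-2j}\,\E\,b^V,\\
\label{loss} \E[b^{2W-V};D_j]&\ll_Ab^{2j}\,\E\,b^V.
\end{align}
By Cauchy--Schwarz these give $\E[b^W;D_j]\ll_A2^{-j}\E\,b^V$, and hence
the lemma. We may suppose that $N_j<k$, as otherwise $D_j$ is empty.
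Then $|B_l|=N_l$ for all $l\le j$.

Put $\la_j=\sum_{z_j<p\le z}1/p$, so that $|\la_j-j\Delta|\le1/10$. Call
$a_i(0)-a_i(j)$ the \emph{gain} of $i$. On $D_j$, every $i\in B_j$ has
$a_i(j)\le a_w(j)$ and $a_i(0)\ge a_w(0)$, so it gains at least as much
as $w$. Since $\PP(Y_1\le\rho\la)\le e^{-(1-\rho+\rho\log\rho)\la}$ for
$0<\rho<1$, we can fix $\rho=\rho(\ep)>0$ with
$k\,\PP(Y_1\le\rho\la)\le e^{-\ep\la/2}$. On $D_j$, one of the following
three events occurs.

The first is that $Y_i\le\rho\la$ for some $i$. Harris's inequality
\cite{Ha} says that an increasing and a decreasing function of
independent variables have non-positive covariance. So this event
contributes at most $e^{-\ep\la/2}\E\,b^V\ll A^{-\ep j/2}\E\,b^V$ to the
left side of (\ref{rare}).

The second is that $Y_w>\rho\la$ and $w$ gains at most $3j$. Given all
the $Y_i$, which determine $V$ and $w$, the gain $G$ of $w$ is binomial
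with parameters $Y_w$ and $\la_j/\la$. If $Y_w>\rho\la$, then
\begin{align*}
\PP(G\le3j)\le8^j\,\E\,2^{-G}\le8^je^{-\rho\la_j/2}.
\end{align*}
So this event contributes $\ll(8A^{-\rho/2})^j\,\E\,b^V$.

The third is that every member of $B_j$ gains more than $3j$. Condition
on all the $X_{i,p}$ with $p\le z_j$. The event then has probability at
most $\exp(-N_j\pi_{\la_j}(3j))$, and for $\Delta\ge256$ we have
\begin{align*}
N_j\pi_{\la_j}(3j)\ge2^{-j-1}(\Delta/4)^{3j}\ge j\Delta^2.
\end{align*}
Let $V_j=\min_{i\le k}a_i(j)$. Then $0\le V-V_j$, and $V-V_j$ is at most
the gain of an index attaining $V_j$. By Cauchy--Schwarz, for large $A$
this event contributes at most
\begin{align*}
\exp\Big(\frac{(b^2-1)\la_j-j\Delta^2}2\Big)\E\,b^{V_j}\le A^{-j}\,\E\,b^V.
\end{align*}
The three bounds together give (\ref{rare}) when $A$ is large.

To prove (\ref{loss}), fix an integer $m$. Condition on each process up
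to the time at which it has acquired $(m-S_i)^+$ points. This
information determines whether $V\ge m$. After these times the processes
are still independent Poisson processes of rate $1$. Call
$(a_i(l)-m)^+$ the \emph{excess} of $i$ at stage $l$. Under the
conditioning, the increments of the excesses over the blocks $l\le j$
are independent Poisson variables of mean at most $\Delta+1/5$.

Let $G_l$ be the $N_{l-1}$-th smallest of these increments over block
$l$, among the members of $B_l$. The largest excess in $B_{l-1}$ at
stage $l-1$ is at most $G_l$ more than the largest excess in $B_l$ at
stage $l$. On $D_j\cap\{V=m\}$ all members of $B_j$ have excess $0$ at
stage $j$, and therefore
\begin{align}
\label{sumG} W-m\le G_1+\cdots+G_j.
\end{align}
Each increment is at most $1$ with probability at least $\Delta/(2A)$,
and $N_l\Delta/(2A)\ge2N_{l-1}$. Given all that precedes block $l$,
Chernoff's inequality therefore gives
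$\PP(G_l\ge2)\le e^{-N_{l-1}/4}$. Bounding $G_l$ by the largest
increment gives $\E\,b^{4G_l}\le N_le^{b^4(\Delta+1)}$. So the
conditional mean of $b^{2G_l}$ is at most $b^2+\xi_l$, where
\begin{align*}
\xi_l=\big(N_le^{b^4(\Delta+1)-N_{l-1}/4}\big)^{1/2},\qquad\sum_{l\ge1}\xi_l\ll_A1.
\end{align*}
With (\ref{sumG}) this yields
\begin{align*}
\E[b^{2W-V};\ D_j,\ V=m]\le b^m\,\E[b^{2(G_1+\cdots+G_j)};\ V\ge m]\ll_Ab^{2j+m}\,\PP(V\ge m).
\end{align*}
Summing over $m$ proves (\ref{loss}).
\endproof

When $k$ is close to $\log x$ the beam would have to be too wide. In
that range a second moment suffices, as in Friedlander's work \cite{Fr}
on almost primes in short intervals.

\begin{lemma}\label{variance}
Assume the hypotheses of Theorem \ref{compare}(iii) and take $u=t$. Let
$N(n)$ be the number of $i\le k$ with $g_z(n+i)\le m$ and
$\prod_{p\le z}p^{v_p(n+i)}\le x^{2\eta}$. There is $\mu>0$ such that
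\begin{align*}
\E N(\nn)\ge\big(1-O(b^{-3t})\big)\mu,\qquad\E N(\nn)^2\le\big(1+O(b^{-3t})\big)\mu^2.
\end{align*}
\end{lemma}

\proof
Take $f=g$. Let $N'$ be the number of $i$ with $S_i+Y_i\le m$, and let
$\mu=\E N'$. Note that $b^{-3t}\ge(\log x)^{-1/4}$ and
$k^2\PP(\mathcal E)\ll1/\log x$.

We first bound $\mu$ from below. With $\Lambda$ as in Lemma \ref{model},
we have $m\le\Lambda\le L$. The probability that $\nn$ is divisible by
exactly $m$ primes up to $z$, each to the first power, is at least
\begin{align*}
\prod_{p\le z}\Big(1-\frac1p\Big)\cdot\frac{\Lambda^m}{m!}
\Big(1-\binom m2\frac1{\Lambda^2}\sum_p\frac1{p^2}\Big)\gg\pi_\Lambda(m)\ge\pi_L(m).
\end{align*}
By Lemma \ref{couple} it follows that $\mu\gg b^{3t}$.

Given $S_i$ and $Y_i\le m$, the primes $p_{i,j}$ form an independent
sample in which $p$ has probability $1/(p\la)$. For
$\alpha=3(\log b)/\eta$, the mean of $p^{\alpha/\log z}$ is
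$1+O(1/\la)$. So the product of these primes exceeds $x^\eta$ with
probability at most
\begin{align*}
e^{-\alpha\eta t}(1+O(1/\la))^m\ll b^{-3t}.
\end{align*}
Together with Lemma \ref{couple}, this gives the first assertion.

Let $\psi(\nn)$ be the probability that a Poisson variable of mean $\la$
is at most $m-g_y(\nn)$. Then $\mu=k\,\E\psi$, and as the $Y_i$ are
independent,
\begin{align*}
\E N'^2\le\mu+\mu^2+\operatorname{Var}\sum_{i\le k}\psi(\nn+i).
\end{align*}
We estimate the variance by a Fourier expansion, as is done for reduced
residues in \cite{MV}. The function $\psi$ on $\prod_{p\le y}\Z_p$ is
invariant under multiplication by units. Its Fourier coefficient at a
reduced fraction $a/q$ is therefore a number $c_q$ independent of $a$.
Complete periods contribute nothing to the inner sum below, so
Parseval's identity gives
\begin{align*}
\operatorname{Var}\sum_{i\le k}\psi(\nn+i)
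=\sum_{q>1}|c_q|^2\sum_{\substack{a\bmod q\\(a,q)=1}}\Big|\sum_{h\le k}e^{2\pi\mathrm iah/q}\Big|^2
\le k\sum_q|c_q|^2q.
\end{align*}
Every $q$ here is composed of primes up to $y$, so $q\ll\varphi(q)\log y$
and the right side is $\ll k(\log y)\E\psi^2$. The maximum of $\psi$ is
attained on the units, which have measure $\gg1/\log y$. Hence
$\E\psi^2\ll(\log y)(\E\psi)^2$, and the variance is
$\ll\mu^2L^2/k\ll\mu^2b^{-3t}$. Since $N(\nn)\le N'$ outside
$\mathcal E$, the second assertion follows.
\endproof

\subsection*{From the model to the integers}

We begin with (i). Take $u=10^5C$, with $C$ from Lemma \ref{stop}. Given
$m$, use the reading rule in which, for $p>y$, the set $K_p$ consists of
the $i$ such that fewer than $m$ primes below $p$ divide $n+i$. The
record shows whether $\min_i\om_z(n+i)\ge m$.

Suppose that $\mathcal E$ does not occur, that $V_\om\ge m$, and that
$C_m\le C\log z$. Then the record of $\nn$ shows that
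$\min_i\om_z(\nn+i)\ge m$. An index $i$ with $S_i<m$ is read up to the
prime $p_{i,m-S_i}$, and the other indices are not read beyond $y$. As
$\sum_{p\le w}(\log p)/p\le2\log w$, the cost is at most
$2\eta\log x+3C_m$, so the record is cheap. By (\ref{transfer}),
\begin{align*}
\PP_x\big(\min_i\om(n+i)\ge m\big)\ge\tfrac12\PP(V_\om\ge m,\ C_m\le C\log z,\ \text{not }\mathcal E).
\end{align*}
Multiply by $b^m$ and sum over $m\in\Z$. Since $\mathcal E$ is
negligible and $\E\,b^{V_\om}\ge1$, Lemma \ref{stop} gives (i).

We turn to (ii). Take $A$ from Lemma \ref{beam} and $u=10^5A^2$. Implied
constants may now depend on $\ep$. Form the sets $B_j$ from the scores
$a_i(j)=g_{z_j}(n+i)$, and write $W(n)$ for the resulting value of $W$.
Taking $K_p=B_j$ for $p$ in block $j$ defines a reading rule, whose
record determines $W(n)$. By Lemmas \ref{couple} and \ref{beam},
\begin{align}
\label{Wn} \E\,b^{W(\nn)}\ll\E\,b^{V_g}.
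\end{align}
The integers which are not regular are negligible, so let $n$ be
regular. Call block $j$ \emph{crowded} if at least $AN_j$ of its primes
divide $\prod_{i\in B_j}(n+i)$. The blocks which are not crowded cost
altogether at most
\begin{align*}
\sum_{j\ge1}(A+2)N_jA^{1-j}\log z\le2A^2\log z=2\eta\log x.
\end{align*}
If no block is crowded, the record is therefore cheap. Also
$\tk(n)\le2^{W(n)+u+1}$, since an integer up to $2x$ has at most $u+1$
prime factors above $z$. By (\ref{transfer}) and (\ref{Wn}), these $n$
contribute $O(\E\,b^{V_g})$ to $\E_x\tk(n)^s$.

Now suppose that block $j$ is the first crowded block to be read. The
part of the record at the primes up to $z_j$ is a cheap pattern $\Pi$.
It determines $B_j$, and a member $i$ of $B_j$ with the lowest score
$a(\Pi)=a_i(j)$. Let $r(n)$ be the number of primes above $z_j$ that
divide $n+i$. Then $\tk(n)^s\le b^{a(\Pi)+r(n)}$.

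Put $H=AN_j$. A product $d$ of $H$ distinct primes of block $j$ is at
most $z^{A^2}\le x^{1/8}$. It divides $\prod_{l\in B_j}(n+l)$ only if
$n$ lies in one of at most $N_j^H$ classes modulo $d$. So Lemma
\ref{sieve} gives
\begin{align}
\label{crowd} \PP_x(\Pi,\ \text{block $j$ is crowded})
\le2\PP(\Pi)\frac{(N_j(\Delta+1))^H}{H!}\ll2^{-H}\PP(\Pi).
\end{align}
To bound $r(n)$ we pass to a small divisor, in the manner of Landreau
\cite{La}. The product $d$ of the $\lfloor r(n)/10\rfloor$ smallest
primes counted by $r(n)$ is at most $(2x)^{1/10}$, and
$r(n)\le10\om(d)+9$. Summing Lemma \ref{sieve} over all possible $d$, we
get
\begin{align}
\label{rest} \E_x[b^{2r(n)};\Pi]\ll\PP(\Pi)\prod_{z_j<p\le x}\Big(1+\frac{b^{20}}p\Big)
\ll(uA^j)^{b^{20}}\PP(\Pi).
\end{align}
For fixed $j$ the patterns $\Pi$ are disjoint events, and
$W(\nn)\ge a(\Pi)$ on $\Pi$. Thus
$\sum_\Pi b^{a(\Pi)}\PP(\Pi)\le\E\,b^{W(\nn)}$. By Cauchy--Schwarz,
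(\ref{crowd}) and (\ref{rest}), the regular $n$ with a crowded block
contribute
\begin{align*}
\ll\E\,b^{W(\nn)}\sum_{j\ge1}\big(2^{-AN_j}(uA^j)^{b^{20}}\big)^{1/2}\ll\E\,b^{V_g}.
\end{align*}
This proves (ii).

Finally, for (iii), take $u=t$ and let $N(n)$ and $\mu$ be as in Lemma
\ref{variance}. The event that a given index, or a given pair of
indices, is counted by $N(n)$ is a disjoint union of patterns with
$|K_p|\le2$. Each of these costs at most $4\eta\log x+4\log z$ and so is
cheap. Lemma \ref{sieve} applies with $R=t/500$, and its relative error
is then $O(b^{-3t})$. Hence the two estimates of Lemma \ref{variance}
hold with $\E_x$ in place of $\E$, and
\begin{align*}
\PP_x(N(n)=0)\le\E_x\Big(1-\frac{N(n)}\mu\Big)^2\ll b^{-3t}.
\end{align*}
If $N(n)>0$, then some $n+i$ has $g_z(n+i)\le m$. It has at most $t+1$
prime factors above $z$, counted with multiplicity, so
$\tk(n)\le2^{m+t+1}$. This proves (iii), and with it Theorem \ref{main}.

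\end{document}
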